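\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{theorem*}{Theorem}

\newcommand{\PropOne}{\ensuremath{\mathrm{Prop1}}}
\newcommand{\PropEps}{\ensuremath{\mathrm{Prop}(1+\varepsilon)}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Almost Exact Online Proportionality under Eligibility Constraints\\ with Polylogarithmic Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible jobs arrive online and are divided among $m$ machines, and each job may go only to some of them. Offline, proportionality up to one job (\PropOne) is always attainable. Biburger, Megow, and Shahkarami showed that deterministic irrevocable decisions lose a factor $\Theta(\sqrt m)$ for chores and $\Theta(\log m)$ for goods under identical valuations, and a factor $\Omega(m)$ for chores under general valuations. They asked whether limited recourse helps.

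We show that it removes almost the entire loss, for arbitrary additive valuations and arbitrary entitlements. For goods and for chores, a deterministic algorithm maintains proportionality \emph{up to $1+\eps$ jobs}, with no multiplicative loss, by reassigning $O(\eps^{-2}\log^4 m)$ jobs per arrival. The bound holds for every single arrival and does not depend on the number of jobs or on their sizes. This is an online version of the rounding theorem of Lenstra, Shmoys, and Tardos.

The extra $\eps$ cannot be dropped. Exact \PropOne{} requires $\widetilde\Theta(m)$ reassignments per arrival in the worst case, already for unit sizes. For chores we also obtain $\alpha$-\PropOne{} with $O(1+\log m/\log\alpha)$ reassignments, for every $\alpha>1$. With our lower bound, this determines the recourse needed for $(1+\eps)$-\PropOne{} for chores up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

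When work or resources are shared among parties with different capabilities, a party's fair share should depend only on the items it could receive. We follow Biburger, Megow, and Shahkarami~\cite{BMS26} and call the $m$ parties \emph{machines} and the items \emph{jobs}. Job $j$ may be given to any machine in its eligibility set $\M(j)$, and it has size $p_{ij}$ on machine $i$. The proportional share of $i$ is
\[
  \PS_i=\sum_{j\,:\,i\in\M(j)}\frac{p_{ij}}{|\M(j)|}.
\]
Sizes are costs if the jobs are chores and values if they are goods. In both settings, LP rounding produces an allocation in which every machine meets its share up to one job~\cite{LST90,ST93,BD05}. This guarantee is called \PropOne.

It is lost when jobs must be placed on arrival and for good. Even if $p_{ij}$ does not depend on $i$, a deterministic algorithm must relax the shares by a factor $\Theta(\sqrt m)$ for chores and $\Theta(\log m)$ for goods~\cite{BMS26}. For chores with machine-dependent sizes the factor is $\Omega(m)$~\cite{BMS26}, although \emph{every} allocation achieves the factor $m$.

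In many applications a decision can be revised at a cost: a process is migrated, or a task is handed to a colleague. The conclusion of~\cite{BMS26} asks whether such \emph{recourse} leads to stronger guarantees. Two of their results suggest that it might not. Very few jobs suffice to force the factor $\Omega(\sqrt m)$, and it persists when the final shares are known in advance. There is also a structural obstacle. Under eligibility constraints, relieving one machine may require a long chain of reassignments, and a single arrival changes the shares of up to $m$ machines at once.

We show that polylogarithmically many reassignments per arrival recover the offline guarantee up to an arbitrarily small fraction of one job, whereas recovering it exactly takes almost linearly many.

\subsection{Our Results}

An algorithm has \emph{recourse} $r$ if it moves at most $r$ earlier jobs at each arrival. This is a worst-case measure, so unused moves cannot be saved for later. Our algorithms are deterministic and therefore work against adaptive adversaries. They allow arbitrary machine-dependent sizes. They also allow the equal split of a job to be replaced by any fractional assignment that is revealed with the job.

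\paragraph{Proportionality up to $1+\eps$ jobs.}
We call an allocation \PropEps{} if every machine meets its share after discounting one job and an $\eps$-fraction of a second job. The share itself is not scaled.

\begin{theorem*}[informal; see Section~\ref{sec:main}]
For goods and for chores, \PropEps{} can be maintained with recourse $O(\eps^{-2}\log^4m)$.
\end{theorem*}

In particular, the approximation factor for \PropOne{} drops to $1+O(\eps)$ in all the settings above. The additive guarantee is much stronger than this consequence, since a machine that has received any number of jobs is still off by at most $1+\eps$ of them.

The theorem is also a general rounding result. The output of any online algorithm that irrevocably splits jobs among unrelated machines can be made integral at a loss of $1+\eps$ jobs per machine. The offline rounding theorem loses one job.

\paragraph{A trade-off for chores.}
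If the shares may be relaxed by a factor $\alpha$, then fewer moves suffice.

\begin{theorem*}[informal; see Section~\ref{sec:chores}]
For chores and every $\alpha>1$, $\alpha$-\PropOne{} can be maintained with recourse $O(1+\log m/\log\alpha)$.
\end{theorem*}

Thus constant recourse gives the factor $m^{\gamma}$ for any fixed $\gamma>0$, and recourse $O(\eps^{-1}\log m)$ gives the factor $1+\eps$.

\paragraph{Exact proportionality and lower bounds.}
Our lower bounds use only unit sizes and equal splits.

\begin{theorem*}[informal; see Section~\ref{sec:exact}]
The optimal recourse for exact \PropOne{} is $\Theta(m)$ for goods, and it lies between $\Omega(m/\log m)$ and $m$ for chores. In both settings, $(1+\eps)$-\PropOne{} needs recourse $\widetilde\Omega(\min\{m,1/\eps\})$. For goods, every constant factor needs recourse $\Omega(\log m)$.
\end{theorem*}

Here $\widetilde\Omega(T)$ hides factors polylogarithmic in $T$. Without eligibility constraints, unit jobs can be dealt out cyclically with no recourse at all, so these lower bounds are caused by eligibility.

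Table~\ref{tab:results} collects the bounds. We do not determine the optimal powers of $\log m$. For goods, and for the additive guarantee, a gap also remains between $1/\eps$ and $1/\eps^2$.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
 & \multicolumn{2}{c}{Chores} & \multicolumn{2}{c}{Goods}\\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}
Guarantee & Upper & Lower & Upper & Lower\\
\midrule
\PropOne & $m$ & $\Omega(m/\log m)$ & $m$ & $\Omega(m)$\\
\PropEps & $O(\eps^{-2}\log^4m)$ & $\widetilde\Omega(1/\eps)$ & $O(\eps^{-2}\log^4m)$ & $\Omega(\eps^{-1}\log m)$\\
$(1+\eps)$-\PropOne & $O(\eps^{-1}\log m)$ & $\widetilde\Omega(1/\eps)$ & $O(\eps^{-2}\log^4m)$ & $\Omega(\eps^{-1}\log m)$\\
\bottomrule
\end{tabular}
\caption{Worst-case reassignments per arrival for deterministic algorithms. The lower bounds in the last two rows are stated for small $\eps\ge m^{-1/3}$.}
\label{tab:results}
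\end{table}

\subsection{Overview of Techniques}

The main algorithm keeps a fractional assignment $y$ that gives every machine exactly its share, and it lets the integral allocation follow $y$. As in the rounding of Shmoys and Tardos~\cite{ST93}, each machine sorts its jobs by size, and we compare the integral and fractional \emph{numbers} of jobs in every prefix of this list. If the difference never exceeds $1+\eps$ in the unfavorable direction, the allocation is \PropEps.

The central step is to repair a machine by a short chain of reassignments. The usual argument for short augmenting paths needs spare capacity proportional to the load. We have only $\eps$ per machine, however many jobs it holds. We show that this suffices if every set $S$ of machines shares only $O(|S|\log m)$ fractional jobs. A breadth-first search that has not yet found a repair discovers $\Omega(\eps)$ new shared jobs per reached machine in every layer. Sparsity then forces the number of reached machines to grow exponentially. One search handles goods and chores, and it fixes all prefixes of a machine at once.

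A vertex of the assignment polytope is sparse in this sense, but it may change completely when one job arrives. We therefore keep $O(\log m)$ batches of geometrically increasing sizes and move each batch slowly towards a vertex of its own polytope. The resulting $y$ is always sparse and moves by $O(\log m)$ per arrival. This movement may still be spread over all machines. We decide which machines to repair by a cup game, which repairs them before they violate the guarantee.

The lower bounds for exact \PropOne{} use long lines of machines whose shares lie just on the wrong side of an integer. No inner machine can absorb a change, so the change must travel along the line. For chores we build such shares from small eligibility sets by the Chinese remainder theorem.

\subsection{Related Work}

\paragraph{Online fair division.}
The model and the question come from~\cite{BMS26}, which also credits Sun, Wang, and Li with the same share and with offline \PropOne{} for general valuations. For unit sizes, the share goes back to the carpool problem of Fagin and Williams~\cite{FW83}. There, deterministic algorithms without recourse incur additive error $\Omega(m)$~\cite{AANRSW98}. For goods with general valuations, irrevocable algorithms achieve no constant factor for \PropOne{} against an adaptive adversary~\cite{NT26}.

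He et al.~\cite{HPPZ19} and Yang~\cite{Yang22} bound the total number of adjustments needed to keep an allocation of goods fair. More recent models use a buffer~\cite{AGMP26}, or allow any number of reassignments that harm no agent~\cite{HT26}. These papers do not consider eligibility constraints.

\paragraph{Rounding and discrepancy with recourse.}
Three results are closest to our main theorem.

Krishnaswamy, Li, and Suriyanarayana~\cite{KLS23}, building on~\cite{GKS14}, give an online version of Shmoys--Tardos rounding for makespan minimization. Besides the additive job, it loses a factor $1+O(\eps)$ on the load. Its recourse is amortized and grows with the number $n$ of jobs.

Efron, Patel, and Stein~\cite{EPS25} maintain constant additive error with worst-case recourse $O(\log^2m)$ for unit jobs that are split equally between two machines. Unlike us, they also allow departures.

Gupta et al.~\cite{GGKKS22} balance general vectors in dimension $m$ with error $O(\sqrt m)$ and amortized recourse $O(m\log n)$, again with departures. For sparse vectors without departures they obtain amortized recourse $O(\log n)$, with an error that grows with $\log n$.

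To our knowledge, no earlier algorithm for unrelated machines combines an additive error of $O(1)$ jobs with recourse polylogarithmic in $m$.

\paragraph{Tools.}
The hierarchy of basic solutions is adapted from~\cite{GGKKS22}, which builds on~\cite{BG81}. Spreading the merges over time is the standard worst-case form of the logarithmic method~\cite{BS80,OvL81}. Lemma~\ref{lem:cups} is a variant of the harmonic bound of Dietz and Sleator~\cite{DS87}. Lemma~\ref{lem:insert} is the familiar expansion argument for augmenting paths; see~\cite{BHR19,KLS23}. We prove everything in the form in which we use it.

\section{Preliminaries}\label{sec:prelim}

Let $\M$ be a set of $m\ge2$ machines. Job $j$ arrives in round $j$. It reveals a nonempty eligibility set $\M(j)$ and, for every $i\in\M(j)$, a size $p_{ij}\ge0$ and an \emph{entitlement} $x_{ij}\ge0$, where $\sum_{i\in\M(j)}x_{ij}=1$. The model of~\cite{BMS26} has \emph{equal entitlements} $x_{ij}=1/|\M(j)|$. A \emph{pair} is a tuple $(i,j)$ such that $j$ has arrived and $i\in\M(j)$. All sums range over pairs.

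At the end of each round, every job that has arrived must be assigned to a machine $\sigma(j)\in\M(j)$. The load and the share of machine $i$ are
\[
  L_i=\sum_{j\,:\,\sigma(j)=i}p_{ij}
  \qquad\text{and}\qquad
  \PS_i=\sum_j x_{ij}p_{ij}.
\]
An algorithm \emph{maintains} a property if the property holds at the end of every round. It has \emph{recourse} $r$ if in every round at most $r$ earlier jobs change their machine. We write $H_k=\sum_{s=1}^k1/s$, with $H_0=0$.

\paragraph{Approximate proportionality.}
For chores, let $a_i\ge a_i'$ be the two largest sizes $p_{ij}$ among the jobs assigned to $i$. For goods, let them be the two largest sizes among the jobs that are eligible for $i$ and assigned elsewhere. Missing jobs count as size $0$. The fairness notions require the following for every machine $i$:
\[
\begin{array}{lll}
 & \text{chores} & \text{goods}\\[2pt]
\alpha\text{-}\PropOne:\quad & L_i-a_i\le\alpha\,\PS_i & L_i+a_i\ge\PS_i/\alpha\\[2pt]
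\PropEps:\quad & L_i-a_i-\eps a_i'\le\PS_i\qquad & L_i+a_i+\eps a_i'\ge\PS_i.
\end{array}
\]
Exact \PropOne{} is the case $\alpha=1$, or equivalently $\eps=0$.

\begin{observation}\label{obs:implies}
For $\eps\le1/2$, every \PropEps{} allocation is $(1+2\eps)$-\PropOne.
\end{observation}
\begin{proof}
For chores, $a_i'\le L_i-a_i$, so $(1-\eps)(L_i-a_i)\le\PS_i$, and $1/(1-\eps)\le1+2\eps$. For goods, $a_i'\le L_i+a_i$, so $(1+\eps)(L_i+a_i)\ge\PS_i$.
\end{proof}

\paragraph{Lists and prefixes.}
The \emph{list} of machine $i$ contains the jobs that have arrived and are eligible for $i$. It is sorted by non-increasing $p_{ij}$, with ties broken by arrival time. For a vector $v$ indexed by pairs and a prefix $P$ of this list, let $v_i(P)=\sum_{j\in P}v_{ij}$. The set $P_i^\theta=\{j:p_{ij}>\theta\}$ is a prefix, and
\begin{equation}\label{eq:layer}
  \sum_j v_{ij}p_{ij}=\int_0^\infty v_i(P_i^\theta)\,d\theta .
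\end{equation}

\paragraph{Sparse fractional assignments.}
A \emph{fractional assignment} $y$ of a set $J$ of jobs gives each $j\in J$ a probability distribution $(y_{ij})_i$ on $\M(j)$. Its load on machine $i$ is $\sum_{j\in J}y_{ij}p_{ij}$. A family $(R(j))_{j\in J}$ of sets of machines is \emph{$D$-sparse} if
\[
  \bigl|\{j\in J:|R(j)\cap S|\ge2\}\bigr|\le D|S|\qquad\text{for all }S\subseteq\M .
\]
Sparsity is preserved when sets shrink or jobs are removed, and a union of $D$ families that are $1$-sparse is $D$-sparse. The next lemma is the basic-solution argument of~\cite{LST90}.

\begin{lemma}\label{lem:vertex}
For every fractional assignment $y$ of $J$, there is a fractional assignment $y^*$ of $J$ with the same loads such that the supports of its jobs are contained in their supports under $y$ and form a $1$-sparse family. In particular, all but at most $m$ jobs are integral in $y^*$.
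\end{lemma}
\begin{proof}
Consider the nonnegative vectors on the support of $y$ that assign every job fully and have the same loads as $y$. They form a nonempty polytope, described by one equation per job and one per machine. Let $y^*$ be a vertex. The columns belonging to its positive coordinates are linearly independent.

Suppose that $t$ jobs each have two positive coordinates on machines in $S$. These give $2t$ independent columns that vanish outside $t+|S|$ rows. Hence $t\le|S|$. The last claim is the case $S=\M$.
\end{proof}

\section{Online Proportionality up to \texorpdfstring{$1+\eps$}{1+epsilon} Jobs}\label{sec:main}

This section treats goods and chores together.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$. For goods and for chores, with arbitrary eligibility sets, sizes, and entitlements, there is a deterministic online algorithm that maintains \PropEps{} with recourse $O(\eps^{-2}\log^4m)$.
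\end{theorem}

The algorithm keeps a \emph{state} $(R,y,\sigma)$. Here $R(j)\subseteq\M(j)$ is the set of machines still \emph{allowed} for job $j$, the fractional assignment $y$ of all jobs is supported on the allowed sets, and $\sigma(j)\in R(j)$. The state is $D$-sparse if its allowed sets are.

Let $z_{ij}=1$ if $\sigma(j)=i$, and $z_{ij}=0$ otherwise. The \emph{deviation} of a pair is
\[
  d_{ij}=\begin{cases} z_{ij}-y_{ij}&\text{for chores,}\\ y_{ij}-z_{ij}&\text{for goods.}\end{cases}
\]
It is zero if $i\notin R(j)$. The \emph{error} $e_i$ of machine $i$ is the maximum of $d_i(P)$ over all prefixes $P$ of its list, including the empty one.

\begin{lemma}\label{lem:error}
If every machine $i$ has load $\PS_i$ under $y$ and error $e_i\le1+\eps$, then $\sigma$ is \PropEps.
\end{lemma}
\begin{proof}
The sum $\sum_jd_{ij}p_{ij}$ equals $L_i-\PS_i$ for chores and $\PS_i-L_i$ for goods. A deviation $d_{ij}$ is at most $1$. It can be positive only if $j$ is a chore assigned to $i$ or a good assigned elsewhere. The prefix $P_i^\theta$ contains no such job if $\theta\ge a_i$, and at most one if $\theta\ge a_i'$. By~\eqref{eq:layer},
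\[
  \sum_jd_{ij}p_{ij}\le(1+\eps)a_i'+(a_i-a_i')=a_i+\eps a_i' . \qedhere
\]
\end{proof}

We first show how to lower the error of one machine in a sparse state. We then explain how the state is kept sparse and which machines are repaired.

\subsection{Short Repairs in Sparse States}

\begin{lemma}\label{lem:repair}
Let $(R,y,\sigma)$ be a $D$-sparse state with $D\ge1$, let $\delta>0$, and let $i_0\in\M$. We can reassign at most
\[
  \Lambda=\lceil 2D/\delta\rceil\,\bigl(\lfloor\log_2m\rfloor+1\bigr)
\]
jobs within their allowed sets so that the new errors satisfy
\[
  e'_{i_0}\le\max\{e_{i_0}-1,\ \delta\}
  \qquad\text{and}\qquad
  e'_i\le\max\{e_i,\ 1+\delta\}\quad\text{for all }i\ne i_0 .
\]
\end{lemma}
\begin{proof}
If the list of $i_0$ is empty, then $e_{i_0}=0$ and no move is needed. Otherwise we build a directed graph whose vertices are the pairs and a sink $\tau$. Let $P_{ij}$ be the prefix of the list of $i$ that ends with $j$. There are three kinds of arcs.
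\begin{itemize}
\item A \emph{backward arc} of length $0$ leads from $(i,j)$ to the preceding pair in the list of $i$, if there is one.
\item A \emph{forward arc} of length $0$ leads from $(i,j)$ to the next pair in the list of $i$, or to $\tau$ if $j$ is last. It is present if and only if $d_i(P_{ij})\le\delta$.
\item For every job $j$ and every $i\in R(j)\setminus\{\sigma(j)\}$, there is a \emph{job arc} of length $1$. It leads from $(\sigma(j),j)$ to $(i,j)$ for chores, and from $(i,j)$ to $(\sigma(j),j)$ for goods.
\end{itemize}
To \emph{execute} a job arc means to reassign $j$ to $i$. In both settings this lowers the deviation at the tail by $1$ and raises the deviation at the head by $1$. Let $s$ be the first pair in the list of $i_0$.

\paragraph{Every simple path from $s$ to $\tau$ gives a repair.}
The arcs of one job have a common tail or a common head, so the path uses at most one of them. We can therefore execute all job arcs on the path.

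Fix a prefix $P_{ij}$, and let $U=\{(i,j'):j'\in P_{ij}\}$. Let $\chi=1$ if $i=i_0$, and $\chi=0$ otherwise. The path leaves $U$ exactly $\chi$ more times than it enters $U$. Apart from job arcs, it can leave $U$ only by the forward arc out of $(i,j)$, and it can enter $U$ only by the backward arc into $(i,j)$. Let $f,b\in\{0,1\}$ indicate whether it uses these two arcs.

The change in $d_i(P_{ij})$ is the number of executed arcs entering $U$ minus the number leaving $U$. This equals $f-b-\chi$. If $f=0$, the new value is at most $e_i-\chi$. If $f=1$, the old value was at most $\delta$, so the new value is at most $1+\delta-\chi$. This proves both error bounds.

\paragraph{There is such a path of length at most $\Lambda$.}
Suppose not. For $0\le h\le\Lambda$, let $B_h$ be the set of vertices at distance at most $h$ from $s$, so that $\tau\notin B_h$. Let $S_h$ be the set of machines with a pair in $B_h$.

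The set $B_h$ is closed under arcs of length $0$. It therefore meets the list of each $i\in S_h$ in a nonempty prefix whose last pair has no forward arc. Summing over these prefixes gives
\begin{equation}\label{eq:ball}
  \sum_j c_j(h)>\delta|S_h|,
  \qquad\text{where}\qquad
  c_j(h)=\sum_{i\,:\,(i,j)\in B_h}d_{ij}\le1 .
\end{equation}
Consider a job $j$ and an index $g<\Lambda$ with $c_j(g)>0$.
\begin{itemize}
\item For chores, $B_g$ contains $(\sigma(j),j)$ and misses another allowed pair of $j$. Then $B_{g+1}$ contains all allowed pairs of $j$. Hence $c_j(h)=0$ for all $h>g$.
\item For goods, $B_g$ misses $(\sigma(j),j)$ and contains another allowed pair of $j$. Then $B_{g+1}$ contains $(\sigma(j),j)$. Hence $c_j(h)\le0$ for all $h>g$.
\end{itemize}
So each job has $c_j(g)>0$ for at most one $g<\Lambda$, and in that case $|R(j)\cap S_{g+1}|\ge2$. We sum~\eqref{eq:ball} over the indices below $h$ and apply sparsity to $S_h$:
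\[
  \delta\sum_{g<h}|S_g|\;\le\;\bigl|\{j:|R(j)\cap S_h|\ge2\}\bigr|\;\le\;D|S_h|
  \qquad(h\le\Lambda).
\]
Let $q=\lceil2D/\delta\rceil$. The sets $S_g$ are nested, so $D|S_{h+q}|\ge\delta q|S_h|\ge2D|S_h|$ whenever $h+q\le\Lambda$. Since $|S_0|=1$, we obtain $|S_\Lambda|\ge2^{\lfloor\log_2m\rfloor+1}>m$, a contradiction.
\end{proof}

\subsection{Keeping the State Sparse}\label{sec:pipeline}

An arriving job $j$ starts with $R(j)=\M(j)$, with $y_{ij}=x_{ij}$, and on an arbitrary eligible machine. It is then processed in larger and larger batches.

\paragraph{Processing a batch.}
Let $J$ be a set of jobs, and let $y^\circ$ be the current fractional assignment of $J$. Compute $y^*$ from $y^\circ$ by Lemma~\ref{lem:vertex}. Processing $J$ consists of $2|J|$ \emph{steps}.
\begin{enumerate}
\item Each of the first $|J|$ steps adds $(y^*-y^\circ)/|J|$ to $y$.
\item Each of the last $|J|$ steps handles one job $j\in J$. It sets $R(j)$ to the support of $j$ in $y^*$. If $\sigma(j)$ is no longer allowed, it moves $j$ to an arbitrary allowed machine.
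\end{enumerate}
Throughout, the restriction of $y$ to $J$ is a convex combination of $y^\circ$ and $y^*$. It thus remains supported on the allowed sets, and its loads do not change.

\paragraph{The pipeline.}
Let $\ell=\lceil\log_2m\rceil$. There are levels $0,\dots,\ell$, and level $k$ divides time into consecutive \emph{phases} of $2^k$ rounds, beginning with round $1$. An arriving job waits at level $0$.

In the first round of a phase, a level takes all jobs waiting there as its batch. In every round it performs the next four steps on this batch, or as many as remain. At the end of a phase, a level $k<\ell$ sends its batch to wait at level $k+1$. At the end of a phase of level $\ell$, the jobs of its batch with $|R(j)|=1$ leave the pipeline, and the others wait at level $\ell$ again.

\begin{lemma}\label{lem:pipeline}
The following statements hold even if jobs are reassigned within their allowed sets between steps.
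\begin{enumerate}
\item[(a)] Every batch is completely processed within its phase.
\item[(b)] Every machine $i$ always has load $\PS_i$ under $y$.
\item[(c)] The state is always $D$-sparse for $D=5(\ell+1)$.
\item[(d)] In each round, the increases of the errors caused by the arrival and the steps sum to at most $W=4(\ell+1)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) During a phase, level $k\ge1$ receives two batches from level $k-1$. By induction, a batch at level $k<\ell$ has at most $2^k$ jobs. At level $\ell$, at most $m$ jobs remain from the previous batch by Lemma~\ref{lem:vertex}, so a batch has at most $2^\ell+m\le2^{\ell+1}$ jobs. At every level $k$, therefore, $4\cdot2^k$ steps suffice.

(b) An arrival adds $x_{ij}p_{ij}$ both to the fractional load and to the share. Steps preserve loads.

(c) The allowed sets of a completely processed batch are $1$-sparse, and they stay so because allowed sets only shrink. The jobs at a level $k\ge1$ are covered by at most five such batches: two from level $k-1$ that are being processed, two from level $k-1$ that are waiting, and, if $k=\ell$, the previous batch of level $\ell$. Level $0$ holds at most one job. Jobs that have left the pipeline have only one allowed machine and do not affect sparsity.

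(d) Inserting a pair with deviation $0$ into a list does not change any error. Hence $e_i$ grows by at most the sum of the increases of the deviations $d_{ij}$. Replacing one probability distribution by another raises its coordinates by at most $1$ in total, and it also lowers them by at most $1$ in total. It follows that the arrival, and each step of either kind, raises the deviations by at most $1$ in total. A round has one arrival and at most $4(\ell+1)$ steps.
\end{proof}

\subsection{Choosing the Machines to Repair}

We cannot wait until a machine violates the guarantee, because many machines could do so in the same round. We therefore repair a fixed number of the worst machines in every round.

\begin{lemma}\label{lem:cups}
Consider $m$ initially empty cups and an integer $K\ge1$. In each round, the contents first change so that the increases sum to at most $W$. Then the $K$ fullest cups are emptied (all cups if $K\ge m$), while the contents of the others do not increase. At the end of every round, each cup contains at most $(W/K)(1+H_m)$.
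\end{lemma}
\begin{proof}
Let $N=\lceil m/K\rceil$ and $\gamma=W/K$. Add permanently empty cups so that there are $NK$ cups. We show by induction that at the end of each round, for $1\le k\le N$, the average content of the $kK$ fullest cups is at most $\gamma(1+H_N-H_k)$.

If this holds before a round, then after the increases this average is at most
\begin{equation}\label{eq:cups}
  \gamma(1+H_N-H_k)+\gamma/k=\gamma(1+H_N-H_{k-1}).
\end{equation}
Let $k<N$. After the emptying, the average of the $kK$ fullest cups is at most the earlier average of the cups of ranks $K+1,\dots,(k+1)K$. This is at most the earlier average of the $(k+1)K$ fullest cups, so~\eqref{eq:cups} for $k+1$ gives the claim. For $k=N$, the emptying removes at least a $1/N$ fraction of the total. The remaining average is at most $(1-1/N)\gamma(1+1/N)\le\gamma$. This completes the induction.

Finally, no cup ends a round with more than the average content of the $K$ cups that were emptied. By~\eqref{eq:cups} for $k=1$, this average is at most $\gamma(1+H_N)$.
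\end{proof}

\paragraph{Sparsify-and-repair algorithm.}
Let $\delta=\eps/2$, take $D$ and $W$ from Lemma~\ref{lem:pipeline}, and let $K=\lceil W(1+H_m)/\delta\rceil$. The \emph{excess} of machine $i$ is $\max\{0,e_i-1-\delta\}$. In each round, do the following.
\begin{enumerate}
\item Add the arriving job and run the pipeline for one round.
\item Select the $\min\{K,m\}$ machines with the largest excess. For each of them in turn, apply Lemma~\ref{lem:repair} until its excess is zero.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:pipeline}(c), Lemma~\ref{lem:repair} is always applicable. One application lowers the excess of the chosen machine by at least $1$ or to zero, and it raises no other excess. By Lemma~\ref{lem:pipeline}(d), the excesses therefore evolve like the cups in Lemma~\ref{lem:cups}.

At the end of every round, each excess is thus at most $(W/K)(1+H_m)\le\delta$. This means that $e_i\le1+2\delta=1+\eps$. By Lemmas~\ref{lem:pipeline}(b) and~\ref{lem:error}, the allocation is \PropEps.

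It remains to count the moves. The pipeline makes at most $4(\ell+1)$ of them per round. If the excess of a selected machine grew by $w$ in this round, then it is at most $\delta+w$, and at most $2+w$ repairs remove it. Hence a round has at most $2K+W$ repairs. Since $D,W=O(\log m)$, both $K$ and $\Lambda$ are $O(\eps^{-1}\log^2m)$. The recourse is at most
\[
  4(\ell+1)+(2K+W)\Lambda=O(\eps^{-2}\log^4m). \qedhere
\]
\end{proof}

\section{A Trade-off for Chores}\label{sec:chores}

A multiplicative relaxation gives every job its own spare capacity. Augmenting paths are then short without any sparsity, provided that only polynomially many jobs are still movable. For chores, moreover, an arrival only increases the shares, so no cup game is needed.

\begin{theorem}\label{thm:chores}
Let $\alpha>1$. For chores with arbitrary eligibility sets, sizes, and entitlements, there is a deterministic online algorithm that maintains $\alpha$-\PropOne{} with recourse $O(1+\log m/\log\alpha)$.
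\end{theorem}

In this section, let $\beta=(1+\alpha)/2$ and $K=\lceil2/(\alpha-1)\rceil$. Then $\beta\ge\sqrt\alpha$ and $\beta+1/K\le\alpha$.

Every job is \emph{active} from its arrival until it is \emph{retired}, after which it never moves. Let $A$ be the set of active jobs, and let $F_i$ be the load of the retired jobs on machine $i$. We now let $z_i(P)$ count only the active jobs of $P$ that are assigned to $i$.

The algorithm keeps numbers $y_{ij}\ge0$ with $\sum_iy_{ij}\ge1$ for every active job $j$. For all pairs, including those of retired jobs, let
\[
  w_{ij}=y_{ij}+(\beta-1)x_{ij}.
\]
Every active job thus has total weight $\sum_iw_{ij}\ge\beta$. We call a possibly partial allocation \emph{valid} if $z_i(P)\le w_i(P)+1$ for every machine $i$ and every prefix $P$ of its list.

\begin{lemma}\label{lem:insert}
If a valid allocation assigns all active jobs except $j^*$, then $j^*$ can be inserted with at most $\log_\beta|A|$ reassignments so that the allocation stays valid.
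\end{lemma}
\begin{proof}
We use the graph for chores from Lemma~\ref{lem:repair}, with two changes. The forward arc out of $(i,j)$ is present if and only if $z_i(P_{ij})\le w_i(P_{ij})$. Job arcs exist only for assigned active jobs $j$, and they lead from $(\sigma(j),j)$ to all other pairs of $j$.

Take a simple path from some pair $(i_0,j^*)$ to $\tau$. Assign $j^*$ to $i_0$ and execute the job arcs of the path. By the counting argument of Lemma~\ref{lem:repair}, the executed arcs change $z_i(P_{ij})$ by $f-b-\chi$, where $\chi$ now indicates whether the path starts in this prefix. Assigning $j^*$ adds $\chi$. So a count increases, by one, only if the corresponding forward arc is present, and the allocation stays valid.

Let $B_h$ be the set of vertices within distance $h$ of the pairs of $j^*$. Let $J_h$ be the set of active jobs all of whose pairs lie in $B_h$. Suppose that $\tau\notin B_h$. Then $B_h$ is a union of prefixes with $z_i(P)>w_i(P)$. Its total weight is at least $\beta|J_h|$, so more than $\beta|J_h|$ active jobs $j$ have $(\sigma(j),j)\in B_h$. All these jobs belong to $J_{h+1}$. Since $j^*\in J_0$, induction gives $|A|\ge|J_{h+1}|\ge\beta^{h+1}$. Hence $\tau$ is at distance at most $\log_\beta|A|$.
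\end{proof}

\paragraph{Shrink steps.}
A \emph{shrink step} lowers the numbers $y_{ij}$ of a single machine $i$ by at most $1$ in total, while keeping $\sum_{i'}y_{i'j}\ge1$ for all active jobs. It then removes from $i$ the active job that comes first in its list, if $i$ holds any, and reinserts this job by Lemma~\ref{lem:insert}.

The allocation is valid after the removal. Indeed, every positive count $z_i(P)$ has dropped by $1$, and every $w_i(P)$ has dropped by at most $1$.

\paragraph{Interpolation algorithm.}
An arriving job $j$ receives $y_{ij}=x_{ij}$ and is inserted by Lemma~\ref{lem:insert}.

Time is divided into \emph{epochs} of $Km$ rounds. Let $J$ be the set of active jobs just before an epoch, and let $y^\circ$ be the restriction of $y$ to $J$. Compute $y^*$ from $y^\circ$ by Lemma~\ref{lem:vertex}. During the epoch, do the following at a rate of five shrink steps per round.
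\begin{enumerate}
\item Repeat $K$ times: add $y^*/K$ to $y$, and then subtract $y^\circ/K$ by shrink steps, using $\lceil\sum_jy^\circ_{ij}/K\rceil$ of them on machine $i$.
\item For each $j\in J$ that $y^*$ assigns entirely to one machine $i$: move $j$ to $i$, retire it, and in the same round lower $y_{ij}$ from $1$ to $0$ by one shrink step.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:chores}]
If $K>m$, then $\ln\alpha<2/m$, and the exact algorithm of Theorem~\ref{thm:exact} below has recourse $m=O(1/\log\alpha)$. So let $K\le m$.

We claim that before every epoch, $|J|\le(K+1)m$, the vector $y$ is a fractional assignment of $J$ that vanishes on retired jobs, and $F_i+\sum_jy_{ij}p_{ij}=\PS_i$ for all $i$. This holds initially. Suppose it holds before some epoch. Each repetition in part~1 uses at most $|J|/K+m\le3m$ shrink steps, and part~2 uses at most $2Km$. So the work finishes within the epoch. Part~1 ends with $y=y^*$ on $J$, which restores the load equations, and part~2 preserves them. At most $m$ jobs of $J$ and $Km$ new jobs remain active. This proves the claim.

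During the $k$-th repetition, the coordinates of $y$ on $J$ satisfy
\[
  \Bigl(1-\frac kK\Bigr)y^\circ+\frac kK\,y^*\;\le\;y\;\le\;\Bigl(1-\frac{k-1}K\Bigr)y^\circ+\frac kK\,y^* .
\]
The lower bound shows that $\sum_iy_{ij}\ge1$ for all active jobs, so the shrink steps are legal. Raising weights and adding a job to the lists preserve validity. Hence the allocation is valid at the end of every round.

The upper bound shows that $F_i+\sum_jy_{ij}p_{ij}\le(1+1/K)\PS_i$ at the end of every round, because $y^\circ$ and $y^*$ have the same load, which is at most $\PS_i$. No job on $i$ is larger than $a_i$. By~\eqref{eq:layer} and validity,
\[
  L_i\le F_i+\int_0^{a_i}\bigl(w_i(P_i^\theta)+1\bigr)\,d\theta
  \le a_i+F_i+\sum_jy_{ij}p_{ij}+(\beta-1)\PS_i
  \le a_i+\alpha\,\PS_i .
\]

Finally, $|A|\le(2K+1)m\le3m^2$ at all times. A round has at most six insertions, five removals, and five retirements. The recourse is therefore at most $10+6\log_\beta(3m^2)$, which is $O(1+\log m/\log\alpha)$.
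\end{proof}

\section{Exact Proportionality and Lower Bounds}\label{sec:exact}

Linear recourse is easily seen to suffice for exact \PropOne. We record this first and then show that it is essentially necessary.

\begin{theorem}\label{thm:exact}
For goods and for chores, with arbitrary eligibility sets, sizes, and entitlements, \PropOne{} can be maintained with recourse $m$.
\end{theorem}
\begin{proof}
Every instance with arbitrary entitlements has a \PropOne{} allocation~\cite{LST90,ST93,BD05}. This also follows from Theorem~\ref{thm:main} with $\eps\to0$, because an instance has only finitely many allocations.

We keep a fractional assignment $y$ with loads $\PS_i$ and a set $A$ of at most $m$ jobs. Every job outside $A$ is integral in $y$ and is assigned accordingly. When job $j$ arrives, we add it to $A$ with $y_{ij}=x_{ij}$ and apply Lemma~\ref{lem:vertex} to $A$. The integral jobs go to their machines and leave $A$. The remaining jobs are assigned by a \PropOne{} allocation for the instance with job set $A$ and entitlements $y$.

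The difference $L_i-\PS_i$ is the same in the full instance as in this small one, and $a_i$ is at least as large. So the full allocation is \PropOne. Among the earlier jobs, only the at most $m$ previous members of $A$ can move.
\end{proof}

From now on, all sizes are $1$, entitlements are equal, and algorithms are deterministic. We read $1/0$ as $\infty$. By Observation~\ref{obs:implies}, the lower bounds also apply to \PropEps{} for $\eps\le1/2$, with $2\eps$ in place of $\eps$.

\subsection{Goods}

With unit goods, $\alpha$-\PropOne{} forces every machine with $\PS_i>\alpha$ to hold at least one good.

\begin{theorem}\label{thm:lb-goods}
Suppose an algorithm maintains $(1+\eps)$-\PropOne{} for unit goods with recourse $r$, where $\eps\ge0$.
\begin{enumerate}
\item[(a)] If $T=\min\{m,1/\eps\}$ exceeds $12$, then $r\ge(T-12)/36$.
\item[(b)] If $\eps\ge m^{-1/3}$, then $r\ge(\ln m)/(12\eps)-2$.
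\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $Q=\lceil T/6\rceil-1\ge2$, so that $6Q<T$. Form six disjoint lines of $Q$ machines each. For every two consecutive machines of a line, release an \emph{edge good} that is eligible for just these two. Then release one good that is eligible for all $6Q$ machines. Every inner machine of a line now has share $1+1/(6Q)>1+\eps$, so it must hold a good.

Consider a line whose machines hold only edge goods. If one edge good is with its left machine, then so is the next one, since otherwise the machine between them is empty. Hence an initial segment of the edge goods is assigned to the right, and the rest is assigned to the left. One of these two segments has at least $(Q-1)/2$ goods. We call the end machine next to such a segment the \emph{target} of the line.

Five of the lines hold only edge goods. Release three goods that are eligible for exactly their five targets. Each target now has share $1/2+3/5+1/(6Q)>1+\eps$, so it must hold a good.

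Only four goods are not edge goods. After these three rounds, one of the five lines therefore still holds only edge goods. Its target holds the adjacent edge good, which forces all edge goods of the line to be assigned towards the target. At least $(Q-1)/2$ goods have moved in three rounds, so $r\ge(Q-1)/6\ge(T-12)/36$.

(b) We adapt the harmonic adversary of~\cite{BMS26}. If $r+2>m^{1/2}$, then $r+2\ge m^{1/6}/\eps\ge(\ln m)/(6\eps)$, and we are done. Otherwise, let $q=\lfloor m^{1/6}\rfloor$ and $u=(r+1)q+1\le m^{2/3}$.

Release $m-u$ goods that are eligible for all machines, and choose a set $U_q$ of $u$ empty machines. For $k=q,\dots,1$, release a good that is eligible for exactly the set $U_k$, which consists of $(r+1)k+1$ empty machines. At most $r+1$ of them receive a good in this round, so we can choose a set $U_{k-1}\subseteq U_k$ of $(r+1)(k-1)+1$ machines that are still empty.

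The machine in $U_0$ is empty at the end, so its share is at most $1+\eps$. Therefore
\[
  1+\eps\;\ge\;1-\frac um+\sum_{k=1}^q\frac1{(r+1)k+1}
  \;\ge\;1-\eps+\frac{H_q}{r+2}
  \;\ge\;1-\eps+\frac{\ln m}{6(r+2)} .
\]
Rearranging gives the claim.
\end{proof}

\subsection{Chores}

For chores we need shares slightly \emph{below} an integer. Jobs that are eligible for many machines would produce such shares, but they would also let the algorithm move load over a long distance in one step. We use small eligibility sets of pairwise coprime sizes instead.

\begin{theorem}\label{thm:lb-chores}
Let $\eps\ge0$, and let $T=\min\{m,1/\eps\}$ be sufficiently large. Every algorithm that maintains $(1+\eps)$-\PropOne{} for unit chores has recourse $\Omega(T/\log^2T)$. If $\eps=0$, it has recourse $\Omega(m/\log m)$.
\end{theorem}
\begin{proof}
Let $q_1,\dots,q_c\ge2$ be pairwise coprime integers with product $Q\ge4$ and maximum $q$. Suppose that
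\begin{equation}\label{eq:params}
  4Q\le m\qquad\text{and}\qquad\eps\le\frac1{2cQ}.
\end{equation}
We show that the recourse is at least $\lfloor Q/4\rfloor/q$, and then we choose these integers.

\paragraph{The instance.}
For each $k$, choose $b_k\in\{0,\dots,q_k-1\}$ with $b_k\,Q/q_k\equiv-1\pmod{q_k}$. By the Chinese remainder theorem, $\sum_kb_k\,Q/q_k\equiv-1\pmod Q$. Hence
\[
  \sum_{k=1}^c\frac{b_k}{q_k}=C-\frac1Q
\]
for an integer $C$ with $1\le C\le c$.

Form four disjoint lines of $Q$ machines each. For every $k$, divide each line into blocks of $q_k$ consecutive machines, and for each block release $b_k$ jobs that are eligible for exactly this block. Every machine on the lines now has share $C-1/Q$, and every line has $CQ-1$ jobs.

As long as the share of a machine is at most $C-1/(2Q)$, condition~\eqref{eq:params} gives
\[
  L_i-1\le(1+\eps)\Bigl(C-\frac1{2Q}\Bigr)<C ,
\]
so its load is at most $C$. Consequently, each line has exactly one machine with load $C-1$, which we call its \emph{gap}. All other machines of the line have load $C$.

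\paragraph{The last job.}
On each line, more than $Q/2$ machines are at distance at least $\lfloor Q/4\rfloor$ from the gap. Release one job that is eligible for all these machines on all four lines. Every share stays below $C-1/(2Q)$, so every load must stay at most $C$.

Let $i$ be the machine that receives the new job. For each job moved in this round, draw an arc from its old machine to its new one. At $i$, more arcs leave than enter. At every other machine that is not a gap, at least as many arcs leave as enter. A maximal trail starting at $i$ therefore ends at a gap. Each arc stays within a block, so the trail stays on one line and advances by fewer than $q$ positions per arc. It thus has at least $\lfloor Q/4\rfloor/q$ arcs.

\paragraph{The parameters.}
For a large number $N$, let $\Pi\le N/2$ be the largest product of an initial segment of the odd primes, and let $p$ be the next prime. By Chebyshev's bounds, $p=O(\log N)$. Choose $t\ge1$ with $N/2<2^t\Pi\le N$. Since $\Pi p>N/2$, we have $2^t<2p$.

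Let $q_1,\dots,q_c$ be $2^t$ and the prime factors of $\Pi$. Then $N/2<Q\le N$, $q=O(\log N)$, and $c\le\log_2N$. The lower bound is $\Omega(N/\log N)$. Condition~\eqref{eq:params} holds for $N=T/(4\log_2T)$, and if $\eps=0$ it holds for $N=m/4$.
\end{proof}

\section{Conclusion}

With polylogarithmic recourse, an online algorithm comes within an arbitrarily small fraction of a job of the offline guarantee. This holds for goods and chores, and for identical and general valuations alike. In this sense, the losses established in~\cite{BMS26} depend on irrevocability. Eligibility constraints keep a price of their own, which is the almost linear recourse needed for exact \PropOne.

Several questions remain. For goods, and for \PropEps{} in both settings, our bounds leave open whether the recourse grows like $1/\eps$ or faster. For chores, we do not know whether constant recourse can give a constant factor. Our lower bounds for exact \PropOne{} prepare a few expensive rounds by many earlier arrivals, so they do not rule out polylogarithmic \emph{amortized} recourse. Finally, the pipeline relies on jobs never leaving, and it would be interesting to extend Theorem~\ref{thm:main} to departures.

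\end{document}
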